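\documentclass[letter]{jpsj3}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pf}[1]{\smallskip\noindent\textit{#1.}}
\newcommand{\epf}{\hfill$\square$\medskip}

\title{Mean-Field Thermodynamics and a Phase Transition in a Uniform Field\\
in Ising Spin Glasses with Site Disorder Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
We study Ising magnets in which the positions of the spins are random and the
exchange is a deterministic oscillating function of distance. We prove that dilution
gives the same free energy as independent Gaussian bonds, at every temperature and
field, in the limit where individual bonds are weak and the concentration times the
largest Fourier component of the exchange vanishes. For the exchange
$e^{-r/\ell}\sin(Qr)/r$ in three dimensions, the Parisi free energy, the de
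Almeida-Thouless line and the static mean-field exponents follow in the concentration
window $\ell^{-3}\ll x\ll\ell^{-1}$. Both powers are optimal. We also prove that,
with small random displacements and a suitable weak deterministic tail, a fixed
three-dimensional magnet has a replica symmetry breaking transition in a uniform field.
}

\kword{spin glass, site disorder, replica symmetry breaking, de Almeida-Thouless line}

\begin{document}
\maketitle

A metallic spin glass (SG) has no independent random bonds. Its moments occupy random
sites and interact through one oscillating function of distance, the
Ruderman-Kittel-Kasuya-Yosida (RKKY) exchange. Since Edwards and Anderson \cite{EA},
most theories have replaced this structure by independent couplings. In the
infinite-range version, the Sherrington-Kirkpatrick (SK) model \cite{SK}, replica
symmetry breaking (RSB) persists in a field up to the de Almeida-Thouless (AT) line
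\cite{AT}. The droplet theory of short-range systems allows no such transition \cite{FH}.

Tabata \textit{et al.} \cite{Tabata} examined this question in the diluted Ising magnet
Dy$_x$Y$_{1-x}$Ru$_2$Si$_2$. They found critical exponents near the SK values and a
divergent relaxation time along an AT-like line, which they interpreted as evidence of
RSB. They left the origin of this mean-field behavior open.

Rigorous results are now available for independent bonds. The AT line is exact in the
SK model \cite{Toninelli,Lopatto}, and Gaussian models of large range approach its free
energy \cite{FT}. Franz \cite{Franz} and Franz, Parisi and Ricci-Tersenghi \cite{FPR}
recently proved RSB in chains with power-law Gaussian bonds. Their field is also
Gaussian and random, and a uniform field is not covered. For site disorder, replica
field theories predict RSB and an SK limit \cite{DL,NvD}, but we know of no proof. The
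closest universality theorems concern independent bonds \cite{CH}, Hopfield couplings
with independent pattern entries \cite{Zhao}, or deterministic matrices in a replica
symmetric regime \cite{Fan}.

Our purpose is to derive both phenomena from site disorder alone. Theorem 1 gives a
criterion under which a diluted deterministic magnet has the thermodynamics of the SK
model. Theorem 2 gives a transition in a uniform field for a fixed three-dimensional
magnet, where the only limit taken is that of infinite volume.

Let $\Lambda\subset\mathbb Z^d$ be a cube of $M$ sites. Each site is occupied
($n_i=1$) independently with probability $x$, and $N=xM$. The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{i<j}J_{ij}n_in_j\sigma_i\sigma_j-h\sum_in_i\sigma_i,
\qquad \sigma_i=\pm1,
\label{H}
\end{equation}
where $J_{ij}=J(i-j)$ is deterministic, even and summable, with $J_{ii}=0$. The
partition function $Z$ is a sum over the occupied spins at temperature $T=1/\beta$. We
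write $\av{\cdot}$ for the thermal average, $\E$ for the disorder average, and
$p=\lim_\Lambda N^{-1}\E\log Z$ for the pressure. Let $p_{\rm G}$ be the pressure when
each $J_{ij}$ is multiplied by an independent standard Gaussian variable.

Consider a sequence of pairs $(x,J)$ such that
\begin{equation}
x\sum_rJ(r)^2=1,\qquad x\max_k|\hat J(k)|\to0,\qquad
x\sum_{r:\,|J(r)|>\delta}J(r)^2\to0\quad\text{for each }\delta>0 .
\label{crit}
\end{equation}
The first condition fixes the unit of temperature. The second makes the mean-field
ordering temperature of every spin density wave negligible. The third says that the
weight is shared among many weak bonds.

By a Kac profile we mean a continuous, compactly supported, nonnegative and positive
definite function $\kappa$ of integral one. Put $w(r)=\ell^{-d}\kappa(r/\ell)$. We say
that the sequence has a Kac envelope if, for each $\delta>0$, there are a profile and
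ranges $\ell$ with $x\ell^d\to\infty$ such that the Fourier transform of $xJ(r)^2-w(r)$
is eventually bounded in modulus by $\delta$.

\st{Theorem 1} \textit{Fix any $T>0$ and $h$.}

(a) \textit{Under conditions (\ref{crit}), $p-p_{\rm G}\to0$.}

(b) \textit{If the sequence also has a Kac envelope, $p$ converges to the SK pressure
$p_{\rm SK}$.}

(c) \textit{Let $d=3$, fix $Q>0$, and let}
\begin{equation}
J(r)=J_*\,e^{-|r|/\ell}\,\frac{\sin Q|r|}{|r|},\qquad \ell\to\infty,
\label{J}
\end{equation}
\textit{with $J_*>0$ fixed by $x\sum J^2=1$. If $x\ell^3\to\infty$ and $x\ell\to0$, then
$p\to p_{\rm SK}$. If $x\ell^3\to0$, then $p\to\log(2\cosh\beta h)$. If
$x\ell\to\infty$, then $p\to\infty$.}
\medskip

Equation (\ref{J}) is the RKKY exchange of a host whose susceptibility has a peak of
width $1/\ell$ on the sphere $|k|=Q$. The wavelength and the lattice spacing stay fixed
in the limit.

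The known properties of $p_{\rm SK}$ now apply to these magnets. It is given by the
Parisi formula \cite{Parisi}. For $h\ne0$, let $q_0=\E\tanh^2\beta(h+\sqrt{q_0}z)$, with
$z$ standard Gaussian. The replica symmetric expression is correct if and only if
\cite{Toninelli,Lopatto}
\begin{equation}
\beta^2\,\E\cosh^{-4}\beta(h+\sqrt{q_0}z)\le1 .
\label{ATc}
\end{equation}
For $T\ge1$, convexity in $h$ shows that the magnetization per spin converges to
$m=\E\tanh\beta(h+\sqrt{q_0}z)$. The standard expansion for small $h$ and
$\varepsilon=T-1$ gives $2\varepsilon q_0+2q_0^2\simeq h^2$, and hence
\begin{equation}
\chi_{\rm nl}=1/T-m/h\simeq q_0\simeq\tfrac12\bigl(\sqrt{\varepsilon^2+2h^2}-\varepsilon\bigr).
\end{equation}
This is the scaling form used by Tabata \textit{et al.}, with the exponents
$(\gamma,\beta,\delta)=(1,1,2)$ in their notation. Their static analysis gave
$(1.08,1.05,1.7)$.

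We first collect the Gaussian comparisons needed for both theorems. A
\textit{background} $B$ is a translation-invariant model of the form (\ref{H}), possibly
with random bonds, such that $\sum_j\E|J_{ij}|<\infty$ and the systems in disjoint cubes
are independent. As auxiliary probes, we add independent centered Gaussian bonds of
variance $t/N$ between all spins, and Gaussian fields of variance $u$. Call the
resulting pressure $F_\Lambda(t,u)$. Up to a constant, the added exponent has covariance
$\beta^2N(tq^2/2+uq)$, where $q=N^{-1}\sum_in_i\sigma_i\sigma_i'$ is the overlap.
Integration by parts gives
\begin{equation}
\partial_tF_\Lambda=\tfrac14\beta^2\bigl(1-\E\av{q^2}\bigr)+O(1/N),\qquad
\partial_uF_\Lambda=\tfrac12\beta^2\bigl(1-\E\av q\bigr).
\label{der}
\end{equation}
More generally, suppose that two centered Gaussian exponents have covariances with
$c_1\le c_0+X$ everywhere and $c_1=c_0-X'$ on the diagonal, where $X$ and $X'$ do not
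depend on the spins. Gaussian interpolation gives
\begin{equation}
\E\log Z_1\ge\E\log Z_0-\tfrac12\E(X+X').
\label{int}
\end{equation}
The next lemma adapts the arguments of Guerra and Toninelli \cite{GT} and of Franz and
Toninelli \cite{FT} to a background. A stronger form of (b), due to Pei, is proved in
Franz's paper \cite{Franz}.

\st{Lemma 1} (a) \textit{The limit $F_B=\lim_\Lambda F_\Lambda$ exists. It is convex in
$\sqrt t$ and in $(\beta,\beta h)$.}

(b) \textit{For $t>0$, $F_B(t,u)-\beta^2u^2/(4t)$ is concave in $u\ge0$.}

(c) \textit{If independent Gaussian bonds of variance $a\,w(i-j)/x$ are added to $B$,
the new pressure tends to $F_B(t+a,u)$ as $\ell\to\infty$. If $B$ has no bonds, so that
$F_B=F_{\rm SK}$, then $x$ may vary provided that $x\ell^d\to\infty$.}

\pf{Proof} Divide $\Lambda$ into cubes $C$ of side $L$, with $N_C=xL^d$ and overlaps
$q_C$. Deleting the background bonds between cubes costs $o(1)$ per spin as
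$L\to\infty$. In each comparison below, the mean diagonal covariances agree up to $o(N)$
when $N_C\to\infty$.

(a) Since $Nq^2\le\sum_CN_Cq_C^2$, eq.~(\ref{int}) gives
$\liminf_\Lambda F_\Lambda\ge F_C-o(1)$. Thus the limit exists. It inherits convexity
from $\log Z$.

(b) Give half of the cubes the field variance $u_C=u+b$ and the others $u_C=u-b$. The
covariance of the separated cubes minus that of the whole system is
\[
\beta^2\sum_CN_C\bigl[\tfrac t2(q_C-q)^2+(u_C-u)(q_C-q)\bigr]\ge-\frac{\beta^2Nb^2}{2t}.
\]
Hence $F_B(t,u)\ge\frac12[F_B(t,u+b)+F_B(t,u-b)]-\beta^2b^2/(4t)$, which proves (b).

(c) The added covariance is $\beta^2aW/2$, where
$W=x^{-1}\sum_{ij}w(i-j)\tau_i\tau_j$ and $\tau_i=n_i\sigma_i\sigma_i'$. Making $w$
periodic on $\Lambda$ changes only a boundary term. Its Fourier coefficients are
nonnegative, so the zero mode gives $W\ge(1+o(1))Nq^2-o(N)$. For the opposite bound, take
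$x^{-1/d}\ll L\ll\ell$ and replace $w$ by its values between cube centers. The error is
bounded, uniformly in the spins, by a variable of mean $o(N)$. Up to this error,
$2q_Cq_{C'}\le q_C^2+q_{C'}^2$ gives $W\le(1+o(1))\sum_CN_Cq_C^2$. By eq.~(\ref{int}),
the pressure lies between $F_C(t+a,u)-o(1)$ and $F_B(t+a,u)+o(1)$. Finally
$F_C\to F_B$. Without background bonds this needs only $N_C\to\infty$, since a cube is
then an SK model with a binomial number of spins. \epf

We turn to the deterministic couplings. The difficulty is that the equilibrium spins
depend on the occupied sites, so the ordinary central limit theorem does not apply to the
local fields. We therefore prove estimates that hold for all spin configurations at once.
Let $J$ be any symmetric matrix with zero diagonal such that, for some $\eta<1$,
\begin{equation}
x\le\eta,\qquad |J_{ij}|\le\eta,\qquad x\|J\|\le\eta,\qquad x\sum_jJ_{ij}^2\le1 .
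\label{mat}
\end{equation}
Here $\|J\|$ is the operator norm. We write $|s|\le n$ if $|s_i|\le n_i$ for all $i$.
The following estimates use the sampling method of Rudelson and Vershynin \cite{RV}.

\st{Lemma 2} (a) \textit{If $A$ is symmetric and its rows have Euclidean norm at most
$\alpha$, then}
\[
\E\sup_{|s|,|v|\le n}\sum_{i\ne j}A_{ij}s_iv_j\le4M\bigl(x^2\|A\|+4x^{3/2}\alpha\bigr).
\]

(b) \textit{There is $R=R(n)\ge0$ with $\E R\le20\eta M$ such that
$\|Js\|_2^2\le\|s\|_1/x+R$ for all $|s|\le n$.}

(c) \textit{For $L>0$,
$\ \E\sup_{|s|\le n}\sum_in_i\bigl(|(Js)_i|-L\bigr)_+\le20N(L^{-1}+\sqrt\eta)$.}

\pf{Proof} Let $e_i$ be independent fair signs, and write $en=(e_in_i)_i$. For a fixed
bounded set of vectors $v$ and a penalty $\pi(v)$, symmetrization followed by the
contraction principle \cite{LT} gives
\begin{equation}
\E\sup_v\Bigl[\sum_in_i|(Av)_i|-2\pi(v)\Bigr]
\le\sup_v\bigl[x\|Av\|_1-\pi(v)\bigr]+\E\sup_v\bigl[2v\cdot A(en)-\pi(v)\bigr].
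\label{sym}
\end{equation}
A sum over $i\ne j$ is four times the mean of its restriction to $i\in I$, $j\notin I$,
where $I$ is a uniformly random subset. The occupations inside and outside $I$ are
independent. At the cost of a factor 4, we may thus replace $|v|\le n$ by $|v|\le n'$,
with $n'$ an independent copy of $n$.

(a) The supremum over $s$ is now $\sum_in_i|(Av)_i|$. Since
$\E|(A(en))_j|\le\sqrt x\alpha$, eq.~(\ref{sym}) with $\pi=0$ gives the bound
$x\E\sup_v\|Av\|_1+2Mx^{3/2}\alpha$. Moreover,
$\sup_v\|Av\|_1=\sup_{\|s\|_\infty\le1}\sum_jn'_j|(As)_j|$. A second use of
eq.~(\ref{sym}) bounds its mean by $xM\|A\|+2M\sqrt x\alpha$.

(b) Apply (a) to the matrix square $A=J^2$. It has $\|A\|\le\eta^2/x^2$ and
$\alpha\le\eta x^{-3/2}$, and its diagonal is at most $1/x$.

(c) The supremum equals $\sup_{|s|,|v|\le n}[s\cdot Jv-L\|v\|_1]$. After decoupling, its
mean is at most four times the left side of eq.~(\ref{sym}), with $A=J$, $|v|\le n'$ and
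$\pi(v)=L\|v\|_1/4$. By (b), $x\|Jv\|_1\le\sqrt{N\|v\|_1}+x\sqrt{MR(n')}$. The first
term on the right therefore has mean at most $N/L+N\sqrt{20\eta}$. The second has mean
$\E\sum_jn_j'(2|(J(en))_j|-L/4)_+\le4N/L$, because $(y-b)_+\le y^2/(4b)$. \epf

Now color the occupied sites with a fixed number $\Gamma$ of colors. The coloring may
depend on $n$ and on further randomness in any way. For a site $a$ and a color $\gamma$,
let $S_\gamma$ be the set of sites of that color, and put
\[
\phi_a(\gamma)=\sum_{j\in S_\gamma}J_{aj},\qquad
\rho_a(\gamma)=\sum_{j\in S_\gamma}J_{aj}^2,\qquad \nu(\gamma)=|S_\gamma|/N .
\]
The central step is that no coloring can avoid Gaussian fields.

\st{Lemma 3} \textit{Let $\eta\to0$ and $N\to\infty$, and choose $a$ uniformly in
$\Lambda$. The laws of $(\phi_a,\rho_a,\nu)$ are tight. In every limit law,
conditionally on $(\rho,\nu)$, the $\phi(\gamma)$ are independent centered Gaussians of
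variances $\rho(\gamma)$.}

\pf{Proof} Lemma 2(b) gives $\E\phi_a(\gamma)^2\le1+20\eta$. Also
$\E\rho_a(\gamma)\le1$ and $\E\nu(\gamma)\le1$, so the laws are tight.

Split the occupied sites into $S^+$ and $S^-$ by new independent signs $e_j$, and let a
superscript restrict a sum to one part. Then $2\phi^\pm_a=\phi_a\pm\xi_a$, where
$\xi_a(\gamma)=\sum_{j\in S_\gamma}e_jJ_{aj}$. The signs are independent of the coloring
and $|J_{aj}|\le\eta$. Hence, in the limit, $\xi$ is centered Gaussian with covariance
${\rm diag}\,\rho$, conditionally on $(\phi,\rho,\nu)$. The differences
$2\rho^+_a-\rho_a$ and $2\nu^+-\nu$ have mean squares at most $\eta^2$ and $1/N$.

Let $G$ be continuous with $|G|\le1$, and form the vector
$G_a=G(2\phi_a^+,2\rho_a^+,2\nu^+)$. We claim that
\begin{equation}
\frac1M\sum_aG_a\phi_a^-(\gamma)=\frac1M\sum_{j\in S_\gamma\cap S^-}(JG)_j\to0
\quad\text{in }L^1 .
\label{dec}
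\end{equation}
The set $U_G=\{j:x|(JG)_j|>\sqrt\eta\}$ has at most $\eta M$ elements, because
$x\|J\|\le\eta$. Given $S^+$, there are at most $\Gamma^{|S^+|}$ possible vectors $G$,
and the other sites belong to $S^-$ independently with probability at most $x$. For each
of these vectors,
\[
\E\bigl[\eta^{-|U_G\cap S^-|}\bigm|S^+\bigr]\le(1+x/\eta)^{\eta M}\le e^N .
\]
Summing over the vectors and using Jensen's inequality, we obtain
\[
\E\max_G|U_G\cap S^-|\le N\,\frac{1+\log\Gamma}{\log(1/\eta)}=o(N).
\]
The terms of eq.~(\ref{dec}) outside $U_G$ contribute at most $\sqrt\eta$ in mean. Let $U$
be the set of the remaining indices. By Lemma 2(b), they contribute at most
$M^{-1/2}\|J1_U\|_2\le(|U|/N+R/M)^{1/2}$, whose mean tends to zero. This proves
eq.~(\ref{dec}).

The second moments are bounded, so every limit law satisfies
$\E[(\phi-\xi)\,G(\phi+\xi,\rho,\nu)]=0$. Take $G=e^{{\rm i}k\cdot(\phi+\xi)}g(\rho,\nu)$.
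Let $\Phi(k)$ and $\Xi(k)$ be the characteristic functions of $\phi$ and $\xi$ given
$(\rho,\nu)$. The identity becomes $\Xi\nabla\Phi-\Phi\nabla\Xi=0$, almost surely for
rational $k$ and then for all $k$ by continuity. Thus $\Phi/\Xi$ is constant, and
$\Phi=\Xi$. \epf

\pf{Proof of Theorem 1} We keep the probes $(t,u)$ throughout, for later use. Choose
$\delta\to0$ so slowly that the last sum in (\ref{crit}) is at most $\delta^2$. The
bonds larger than $\delta$ then have $x\sum|J|\le\delta$. Deleting them changes the
pressures, $x\hat J$ and the transform of $xJ(r)^2$ by $O(\delta)$. We may therefore
assume (\ref{mat}) with $\eta\to0$. Indeed, Parseval's identity gives
$x\le(x\max|\hat J|)^2$ before the deletion. For each member of the sequence, take
$\Lambda$ so large that $N\to\infty$ and the finite-size errors vanish.

(a) Declare each occupied site \textit{plain} with probability $\zeta$, and
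\textit{Gaussian} otherwise. A bond between two plain sites is $J_{ij}$. Every other
bond is multiplied by an independent standard Gaussian. This interpolates between
$p_{\rm G}$ and $p$, and
\begin{equation}
\frac{\rm d}{{\rm d}\zeta}\frac{\E\log Z}N=\frac1M\sum_a
\E\Bigl[\log\av{e^{f(Y_a)}}-\log\av{e^{f(Y_a')}}\Bigm|n_a=0\Bigr].
\label{swap}
\end{equation}
Here $f(y)=\log[2\cosh\beta(h+y)]$, while $Y_a(\sigma)$ and $Y_a'(\sigma)$ are the
fields felt by a plain and a Gaussian spin inserted at $a$.

We first replace $f$ by $f_L=\min(f,\log2+\beta|h|+2\beta L)$. By Jensen's inequality,
\[
0\le\log\av{e^f}-\log\av{e^{f_L}}\le\av{f-f_L}_a ,
\]
where $\av\cdot_a$ is the thermal average with the spin inserted. Write its field as
$y_1+y_2$, where $y_1$ comes from bonds between plain sites and $y_2$ from Gaussian
variables. Then $f-f_L\le\beta(|y_1|-L)_++\beta(|y_2|-L)_+$. The plain sites have
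concentration $x\zeta$, for which (\ref{mat}) still holds. Lemma 2(c) at this
concentration bounds the contribution of $y_1$ to eq.~(\ref{swap}) by
$20\beta(L^{-1}+\sqrt\eta)$.

Given the occupations and types, the variance $V$ of $y_2(\sigma)$ does not depend on
$\sigma$, and $\E V^2$ is bounded. Since $|f'|\le\beta$, integration by parts in the
Gaussian variables at $a$ gives $\E_a\av{y_2^2}_a\le V+2\beta V\E_a\av{|y_2|}_a$.
Hence $\E_a\av{y_2^2}_a\le2V+4\beta^2V^2$, and $y_2$ contributes $O(1/L)$.

For fixed $L$, the average $\av{e^{f_L}}$ lies in a compact subinterval of $(0,\infty)$,
on which the logarithm is a uniform limit of polynomials. It remains to compare the $m$th
moments for each $m$. Draw $m$ replicas, and color each occupied site by its type and its
$m$ spins. The condition $n_a=0$ may be dropped at a cost $O(x)$. The covariance of the
Gaussian part of $Y_a$ in these replicas is a continuous function of $(\rho_a,\nu)$. The
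moment for $Y_a$ is therefore $\E\Psi(\phi_a,\rho_a,\nu)$, with $\Psi$ bounded and
continuous. The moment for $Y'_a$ is the same expression with the $\phi_a(\gamma)$
replaced by independent Gaussians of variances $\rho_a(\gamma)$. By Lemma 3 the
difference vanishes along any sequence of $\zeta$. Letting $L\to\infty$, we find that
eq.~(\ref{swap}) tends to zero uniformly in $\zeta$.

(b) Apply Lemma 2(a) to $A_{ij}=J_{ij}^2-w(i-j)/x$. Eventually $\|A\|\le2\delta/x$, and
$\alpha\le\eta x^{-1/2}+O(\ell^{-d/2}/x)$. The bound is thus $N(8\delta+o(1))$. By
eq.~(\ref{int}), replacing the variances $J_{ij}^2$ by $w(i-j)/x$ changes the Gaussian
pressure by $O(\delta)+o(1)$. Since $\delta$ is arbitrary, Lemma 1(c) and part (a) show
that the pressure with probes converges to $F_{\rm SK}(1+t,u)$.

(c) Put $\kappa_*(y)=e^{-2|y|}/(2\pi|y|^2)$. Then
\[
xJ(r)^2=\pi J_*^2x\ell\cdot\ell^{-3}\kappa_*(r/\ell)\,(1-\cos2Q|r|).
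\]
The function $\kappa_*$ has integral one and the positive transform
$(2/|k|)\arctan(|k|/2)$. Smoothing and cutting it off with nonnegative positive definite
functions approximates it in $L^1$ by Kac profiles. The same approximation holds for the
lattice sums, since $\kappa_*$ decreases radially.

The transform of the cosine term vanishes uniformly in $k$. To see this, divide space
into cubes of a fixed large side $L$. On distant cubes, $k\cdot r\pm2Q|r|$ is
asymptotically linear, with slope $k_1\pm2Qr_1/|r|$ along the first axis. This slope is
within $\delta$ of $2\pi\mathbb Z$ for only a fraction $O(\delta)$ of the directions. On
the other cubes, the geometric sum gains a factor $O(1/(\delta L))$. Let
$\ell\to\infty$, $L\to\infty$ and $\delta\to0$ in this order.

It follows that $J_*^2\simeq1/(\pi x\ell)$, and that the envelope is of Kac type if
$x\ell^3\to\infty$. The last condition in (\ref{crit}) then holds as well. The region
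$|r|\le\delta\ell$ has weight $O(\delta)$, and outside it
$|J|\le J_*/(\delta\ell)\to0$. Next, Poisson summation gives
\[
\hat J(k)=-J_*Q+\sum_{g\in2\pi\mathbb Z^3}
\frac{8\pi J_*Q/\ell}{(|k+g|^2-Q^2+\ell^{-2})^2+4Q^2/\ell^2}.
\]
The peak value of a summand is $2\pi J_*\ell/Q$, and the terms with $|k+g|>2Q$ add up to
$O(J_*/\ell)$. Both $x\max\hat J$ and $x\max|\hat J|$ are therefore of order
$\sqrt{x\ell}$. Part (b) now applies inside the window.

If $x\ell^3\to0$, then $x\sum|J|=O(\sqrt{x\ell^3})\to0$ and the spins become free.
Finally, use the product state with means $\cos(k\cdot i+\theta)$ in the Gibbs
variational principle, and average over $\theta$. This gives $p\ge\beta x\hat J(k)/4$,
whose maximum diverges if $x\ell\to\infty$. \epf

Next, we ask whether a transition in a field can occur at a fixed concentration and a
fixed exchange. Theorem 1 does not decide this, because a singularity may appear only in
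the limit. We use the response to a weak coupling between two copies of the same sample
\cite{vEG},
\begin{equation}
\Pi(\lambda)=\lim_\Lambda\Pi_\Lambda(\lambda),\qquad
\Pi_\Lambda(\lambda)=\frac1N\E\log\av{e^{\lambda Nq}},\qquad
\Delta=\Pi'(0+)-\Pi'(0-).
\end{equation}
If $\Delta>0$, an infinitesimal attraction and an infinitesimal repulsion select
different overlaps. This is our criterion for RSB. For $h\ne0$, spin reversal symmetry
cannot produce it.

We now take $d=3$ and allow small static displacements. The spin of site $i$ sits at a
point $r_i$, chosen independently and uniformly in the ball of radius $\varrho<1/4$
around $i$. The bonds in eq.~(\ref{H}) are $J_{ij}=\mathcal J(|r_i-r_j|)$, with a
deterministic function
\begin{equation}
\mathcal J(r)=J_0(r)+\sum_{m\ge1}A_m(r)\cos Q_mr .
\label{tail}
\end{equation}
The core $J_0$ is eq.~(\ref{J}), cut off continuously at a large radius $\ell_0$. The
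amplitudes $A_m$ are continuous and have disjoint bounded supports beyond $\ell_0$.

\st{Theorem 2} \textit{Let $\mathcal K$ be any compact set of points $(T,h)$ with $T>0$
and $h\ne0$ at which (\ref{ATc}) fails, and let $\delta>0$. There are $x$, $\varrho$ and
an exchange (\ref{tail}), whose tail contributes less than $\delta$ to
$x\sum_j\E J_{ij}^2$, such that $\Pi$ exists for all $T$, $h$, $\lambda$ and}
\[
\inf_{\mathcal K}\Delta>0,\qquad\qquad
\Delta=0\quad\text{for }T\ge\max(T_1,|h|),
\]
\textit{where $T_1$ is a finite constant.}
\medskip

For every field occurring in $\mathcal K$, this magnet thus has a positive and finite
transition temperature $T_{\rm g}(h)=\sup\{T:\Delta>0\}$. The use of weak interactions
on ever larger scales goes back to Dyson and to Israel \cite{Dyson}. In our case each
scale must also supply its own random signs, which the next lemma provides.

\st{Lemma 4} \textit{Fix a site $i$ and finitely many other sites $j$. For continuous
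$g$, periodic in the phases, the average of $g(r_i,(Q|r_i-r_j|)_j)$ over $r_i$ converges
as $Q\to\infty$ to its value with independent uniform phases. The convergence is uniform
in the $r_j$ and over compact families of $g$. Moreover, the phases of all pairs in a
finite set become independent, uniform, and independent of the positions.}

\pf{Proof} By trigonometric approximation, it suffices to treat a smooth function of
$r=r_i$ times $e^{{\rm i}Q\psi(r)}$, where $\psi(r)=\sum_jk_j|r-r_j|$ and the integers
$k_j$ are not all zero. The function $\psi$ is analytic on the connected set
$\mathbb R^3\setminus\{r_j\}$. It is not constant, since it has a cusp. Hence
$\nabla\psi\ne0$ almost everywhere. Discard a set of small volume and integrate by parts
on the rest. The resulting bound persists under small changes of the $r_j$, so
compactness gives uniformity. For a Fourier mode involving several pairs, integrate
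first over a site that occurs in it. \epf

\pf{Proof of Theorem 2} First, we identify a condition for RSB that is stable under
small changes of the pressure. For a background $B$ and $t>0$, define
\[
\mu_2=1-4\beta^{-2}\partial_t^+F_B(t,0),\qquad
\mu_1=1-2\beta^{-2}\partial_u^+F_B(t,0),\qquad
D(B,t)=\sqrt{\mu_2}-\mu_1 .
\]
Both $\mu_1$ and $\mu_2$ are nonnegative by eq.~(\ref{der}). Lemma 1 gives
\[
\partial_t^+F_B=\inf_{t'>t}\frac{F_B(t',0)-F_B(t,0)}{2\sqrt t\,(\sqrt{t'}-\sqrt t)},\qquad
\partial_u^+F_B=\sup_{u>0}\Bigl[\frac{F_B(t,u)-F_B(t,0)}u-\frac{\beta^2u}{4t}\Bigr].
\]
If $D>c$ on $\mathcal K$, then by compactness finitely many choices of $(t',u)$
establish this inequality on all of $\mathcal K$. It therefore survives a sufficiently
small uniform change of the pressure at those points and at $(t,0)$. By convexity,
pointwise convergence of pressures is uniform on $\mathcal K$.

For $F_{\rm SK}(1+t,u)$ we use three published facts.
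\begin{itemize}
\item At $u=0$ the Parisi functional has a unique minimizer \cite{AC}. Minimizers are
therefore continuous in the parameters there.
\item Equation (\ref{der}) holds in the limit with the moments of a minimizer in place
of those of $q$, the second formula for $u>0$ \cite{Pan}. Thus $\mu_1$ and $\mu_2$ are
the first two moments of the minimizer.
\item At $t=u=0$ the minimizer is not a point mass when (\ref{ATc}) fails \cite{Toninelli}.
\end{itemize}
Consequently there is $c>0$ such that the SK value of $D$ exceeds $c$ on $\mathcal K$
for every small $t_0>0$. Fix such a $t_0$. By the proof of Theorem 1, the same inequality
holds for the exchange (\ref{J}) with $x=\ell^{-2}$ and one large $\ell$. A distant
cutoff and a small $\varrho$ change the bonds by arbitrarily little in absolute sum. We
obtain a background $B_0$ of finite range with $D(B_0,t_0)>c$ on $\mathcal K$.

Second, we construct the tail. Put $t_m=2^{-m}t_0$, and fix a radial Kac profile
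supported in the unit ball. Given $\ell_m>\ell_{m-1}+3$, set
\[
A_m(r)^2=2t_m\,x^{-1}\ell_m^{-3}\kappa(r/\ell_m)\qquad(r\ge\ell_{m-1}+3).
\]
Let $A_m$ vanish for $r\le\ell_{m-1}+2$ and be linear in between. This term acts only on
the $m$th shell, $\ell_{m-1}+1<|i-j|\le\ell_m+1$, and no other term acts there. Let
$B_m$ contain the core and the first $m$ terms.

For a fixed $i$, put $a_j^2=2t_mx^{-1}\ell_m^{-3}\max\kappa$ if $j$ is in the $m$th
shell. For the finitely many core sites, let $a_j>0$ be any upper bound on $|J_{ij}|$.
Then $|J_{ij}|\le a_j$ always, and $x\sum_{\rm tail}a_j^2=O(t_0)$ whatever the $\ell_m$
are. A small $t_0$ makes this less than $\delta$. Define $\omega_j=\beta a_j$ in the core
and $\omega_j=2\beta^2a_j^2$ in the tail. We can fix $\beta_1>0$, independently of the
$\ell_m$, such that $\sum_j\omega_j\le1$ for $\beta\le\beta_1$. Finally, put
\[
\theta_j=\tanh\beta J_{ij},\qquad
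v_j=\bigl(1,\ \theta_j/\sqrt{\omega_j},\ \theta_j/\sqrt{\omega_j},\
\theta_j^2/\sqrt{\omega_j}\bigr)^{\rm T}.
\]
We choose first $\ell_m$ and then $Q_m$ so that the following conditions hold.
\begin{enumerate}
\item[(i)] The bonds of the $m$th shell can be coupled to bonds with independent uniform
phases, independent of the positions, with mean total absolute difference at most
$2^{-m}N$ in every cube $\Lambda$.
\item[(ii)] $D(B_m,t_m)>c$ on $\mathcal K$.
\item[(iii)] For $\beta\le\beta_1$ and all positions of the other sites,
$\|\E_{r_i}\bigotimes_jv_jv_j^{\rm T}\|\le(2-2^{-m})\prod_j(1+3\omega_j)$,
where $j$ runs over the core and the first $m$ shells.
\end{enumerate}

For (i), divide $\Lambda$ into blocks so large that the bonds between blocks are
negligible. In one block, Lemma 4 gives a coupling with arbitrarily small mean error when
$Q_m$ is large. Use it independently in each block.

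For (ii), the bonds with independent phases are centered and have variance $A_m^2/2$.
The Lindeberg argument \cite{CH} replaces them by Gaussians at a cost bounded by a
constant times $\beta^3N^{-1}\sum\E|J_{ij}|^3=O(\ell_m^{-3/2})$. Their variances differ
from $t_mw(i-j)/x$ by terms whose absolute row sums vanish as $\ell_m\to\infty$. By
Lemma 1(c), $F_{B_m}(t,u)\to F_{B_{m-1}}(t+t_m,u)$ as $Q_m\to\infty$ and then
$\ell_m\to\infty$. Since $2t_m=t_{m-1}$, the stability of $D>c$ gives (ii).

For (iii), the core satisfies $|v_j|^2\le1+3\omega_j$, which is the case $m=0$. In a
shell with uniform phases, $\theta_j$ is symmetric and $|\theta_j|\le b=\beta a_j$. Thus
\[
\E\bigl[y_0+\theta_j(y_1+y_2)+\theta_j^2y_3\bigr]^2
\le(1+b^2)\bigl[y_0^2+2b^2(y_1^2+y_2^2+y_3^2)\bigr],
\]
so the phase average of $v_jv_j^{\rm T}$ is at most $1+3\omega_j$ times the identity, for
every $r_i$. Tensor products preserve this order. Each $v_j$ extends continuously to
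$\beta=0$. By Lemma 4, the finite matrix in (iii) converges uniformly to its average over
the phases of the $m$th shell. This proves (iii) for large $Q_m$.

Third, we prove that $\Delta\ge c$ on $\mathcal K$. By Jensen's inequality, independent
centered bonds bounded by $a_j$ change the pressure of one or two replicas by
$O(\beta^2x\sum a_j^2)$. Gaussian probes change it by $O(\beta^2(t+u))$. Together with
(i), this shows that $\Pi_\Lambda$ for the full exchange differs by $O(2^{-m}+u)$ from
$\Pi_\Lambda$ for $B_m$, with or without the probes $(t_m,u)$. The bound is uniform in
$\Lambda$. Since $B_m$ has finite range and hence a thermodynamic limit, $\Pi$ exists.

Along a subsequence, $\mu_1(B_m,t_m)\to q_1$ and $\sqrt{\mu_2(B_m,t_m)}\to q_2$, with
$q_1\ge0$ and $q_2\ge q_1+c$. In $B_m$ with probes, Jensen's inequality gives
$\Pi_\Lambda(\lambda)\ge\lambda\E\av q$. Average this over $u\in[0,u_0]$ and use
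eq.~(\ref{der}). Letting $\Lambda\to\infty$, $u_0\to0$ and $m\to\infty$, we obtain
$\Pi(\lambda)\ge\lambda q_1$ for all $\lambda$. Hence
$\Pi'(0-)\le q_1\le\Pi'(0+)$.

At the probes $(t_m,0)$, convexity in $\sqrt t$ gives
$\liminf_\Lambda\E\av{q^2}\ge\mu_2$. Fix $0<b<\sqrt{\mu_2}$ and $\lambda>0$. Since $q$ is
bounded, the event $|q|>b$ has thermal weight bounded below on a set of samples of
probability bounded below. On this set, one of the two variables
$N^{-1}\log\av{e^{\pm\lambda Nq}}$ is at least $\lambda b-o(1)$. Both have variance
$O(1/N)$. This follows from the Gaussian Poincar\'e inequality for the probe, and from
bounded differences in the site variables for the mean over the probe. One of their means
is therefore at least $\lambda b-o(1)$. In the limit,
$\max\{\Pi(\lambda),\Pi(-\lambda)\}\ge\lambda q_2$. Thus either $\Pi'(0+)\ge q_2$ or
$\Pi'(0-)\le-q_2$. In both cases $\Delta\ge q_2-q_1\ge c$.

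Last, we treat high temperatures by a mean-square version of the Kirkwood-Salsburg
recursion \cite{GM}. Let $\beta\le\beta_1$, $\beta|h|\le1$ and $|\lambda|\le1$. Fix the
occupied set $S$, and let $\av\cdot_{S,\lambda}$ be the state of two replicas with
coupling $\lambda$. Let $s_X$ be a product of distinct spins of the two replicas, and let
$|X|$ be the number of sites it involves. We show by induction on $|S|$ that, for a
constant $K\ge1$ and small $\beta$,
\begin{equation}
\bigl\|\av{s_X}_{S,\lambda}-\av{s_X}_{S,0}\bigr\|_{L^2}\le|\lambda|K^{|X|},
\label{KS}
\end{equation}
where the norm refers to the positions. The empty product is trivial. Otherwise, choose
a site $i$ of $X$ and write $s_X=s^{(i)}s_{X'}$, where $s^{(i)}$ contains the spins at
$i$. Then
\begin{equation}
\av{s_X}_{S,\lambda}=
\frac{\sum_{\sigma_i,\sigma_i'}P_\lambda\,s^{(i)}\av{s_{X'}\Theta}_{S\setminus i,\lambda}}
{\sum_{\sigma_i,\sigma_i'}P_\lambda\av{\Theta}_{S\setminus i,\lambda}},
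\qquad
\Theta=\prod_j(1+\theta_j\sigma_i\sigma_j)(1+\theta_j\sigma_i'\sigma_j'),
\label{cav}
\end{equation}
with $P_\lambda=\exp[\beta h(\sigma_i+\sigma_i')+\lambda\sigma_i\sigma_i']$. By Jensen's
inequality, the denominator is at least $4\prod_j\cosh^{-2}\beta J_{ij}\ge4/e>1$. The
ratio has modulus at most one. Its change between $\lambda$ and $0$ is thus at most the
sum of the absolute changes of the numerator and the denominator.

For fixed $(\sigma_i,\sigma_i')$, expand $\Theta=\sum_Y\pm\theta_Ys_Y$, where $\theta_Y$
has one factor $\theta_j$ for each spin in $Y$. Let $\omega_Y$ have one factor $\omega_j$
for each site in $Y$. Condition (iii) states that, for coefficients $y_Y$ independent of
$r_i$,
\[
\E_{r_i}\Bigl(\sum_Y\theta_Yy_Y\Bigr)^2\le2e^3\sum_Y\omega_Yy_Y^2 .
\]
The averages in $S\setminus i$ are independent of $r_i$. By induction,
$\av{s_{X'}s_Y}$ and $\av{s_Y}$ change by at most $|\lambda|K^{|X|-1+|Y|}$ in $L^2$. Also
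$P_\lambda$ is bounded and changes by $O(|\lambda|)$. The left side of eq.~(\ref{KS}) is
therefore at most
\[
C_0|\lambda|K^{|X|-1}\Bigl(\sum_Y\omega_YK^{2|Y|}\Bigr)^{1/2}
\le C_0|\lambda|K^{|X|-1}\exp\Bigl(\tfrac32K^2\sum_j\omega_j\Bigr),
\]
with a numerical constant $C_0\ge1$. Take $K=2C_0$, and take $T_1\ge1/\beta_1$ so large
that the exponential is at most 2 for $T\ge T_1$. This closes the induction. With
$s_X=\sigma_i\sigma_i'$, we obtain
$|\Pi_\Lambda'(\lambda)-\Pi'_\Lambda(0)|\le K|\lambda|$. Hence
$\Pi(\lambda)+\Pi(-\lambda)\le K\lambda^2$, and $\Delta=0$. \epf

Several questions about the real compound remain. Theorem 1 shows that mean-field
behavior can come from an exchange whose weight is spread over many neighbors and also
over many wave vectors. The free-electron form $\cos(2k_{\rm F}r)/r^3$ does not meet the
criterion, because its nearest bonds dominate. In Dy$_{0.103}$Y$_{0.897}$Ru$_2$Si$_2$, a
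rough estimate of $x\max\hat J$ in our units is $xT_{\rm N1}/T_{\rm g}\approx1.6$, where
$T_{\rm N1}$ is the N\'eel temperature of the pure compound \cite{Tabata}. We therefore
do not claim that this alloy lies in the asymptotic regime. Our exponents describe the
limit in Theorem 1, and we have not treated the dynamics. The tail in Theorem 2 is
constructed for the purpose: it is square-summable, but its wave numbers grow and no
power-law decay is asserted. The proof neither locates $T_{\rm g}(h)$ exactly nor shows
that the transition is unique.

In conclusion, we have proved a criterion under which site dilution and independent
random bonds give the same free energy at all temperatures and fields. For a damped
oscillating exchange it yields the SK thermodynamics in a concentration window with
optimal powers. We have also proved that random positions and a deterministic pair
interaction suffice for an RSB transition in a uniform field in three dimensions.

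\end{document}
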